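\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cspan}{\overline{\mathrm{span}}}

\title[Permanence of selflessness by dilation]{A dilation proof of the permanence theorem for selfless completely positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gao, Junge, Kunnawalkam Elayavalli, Patchell and Robert on limits, compositions, tensor products and amalgamated free products of selfless completely positive maps. One dilation lemma takes the place of both the analysis of iterated Fock modules and the exactness theorem for reduced amalgamated free products.
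\end{abstract}
\maketitle

\section{Introduction}

Selfless C*-probability spaces originate in Robert's paper \cite{Rob}. They are the spaces $(A,\rho)$ that contain, in an ultrapower, a nontrivial reduced free product extension of themselves. The property implies simplicity and, in the tracial case, strict comparison. It holds for many reduced group C*-algebras \cite{AGKP,Oza}.

Gao, Junge, Kunnawalkam Elayavalli, Patchell and Robert \cite{GJKPR} extended the notion to a completely positive (cp) map $\phi\colon A\to A$. Let $s$ be an $A$-valued semicircular element with covariance $\phi$, and let $E\colon C^*(A,s)\to A$ be the vacuum expectation. The map $\phi$ is \emph{selfless} if some *-homomorphism $\sigma\colon C^*(A,s)\to A^{\cU}$ fixes $A$ and satisfies $\phi^{\cU}\sigma=\phi E$. A conditional expectation is selfless if it is so as a cp map. The weak and complete variants are recalled in Definition \ref{def:selfless}. A cp map is \emph{approximately selfadjoint inner} (a.s.a.\ inner) if it lies in the point-norm closure of the maps $x\mapsto\sum_{k=1}^m h_kxh_k$ with $h_k=h_k^*$.

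The central result of the theory is the following permanence theorem. The applications in \cite{GJKPR} to tensor products, to strict comparison of crossed products, to tensorial absorption and to MF algebras all pass through it or its variants.

\begin{theorem}[{\cite[Theorem 1.3]{GJKPR}}]\label{thm:main}
Let $A$ be a unital C*-algebra and $\phi$ a cp map on $A$.
\begin{enumerate}[(i)]
\item If $\phi$ is a point-norm limit of weakly selfless maps, then it is weakly selfless.
\item If $\phi$ is selfless and commutes with an a.s.a.\ inner map $\psi$, then $\psi\phi$ is selfless.
\item Let $\psi$ be an a.s.a.\ inner map on a unital C*-algebra $B$. Suppose that $\phi$ is selfless and $B$ is exact, or that $\phi$ is completely selfless. Then $\phi\otimes\psi$ is selfless.
\item Let $(A_1,E_1)*_B(A_2,E_2)$ be a reduced amalgamated free product. If $E_1$ is selfless, then so is $E_1*_BE_2$.
\end{enumerate}
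\end{theorem}

As in \cite[Section 7]{GJKPR}, the factors of a reduced free product are taken to have faithful GNS representations.

The original proof has two substantial ingredients. Parts (ii) and (iii) need many free semicircular elements in the ultrapower, while the definition provides one. These are obtained from induced correspondences, their ultrapowers, and a computation of iterated Fock modules \cite[Lemmas 3.5 and 3.7, Theorem 3.8]{GJKPR}. Part (iv) is obtained by identifying $C^*(A_1,s)$ with an amalgamated free product and invoking free exactness. That theorem is due to Skoufranis \cite{Sko} in the scalar case. With amalgamation, it was proved by Pisier \cite{Pis} from the Ricard--Xu inequality, and by Gao and Kunnawalkam Elayavalli \cite{GK} from gauge-invariant uniqueness and an embedding of free products into Toeplitz--Pimsner algebras.

We observe that the two steps ask for the same thing: an element of $A^{\cU}$ that is semicircular over $A$ should remain semicircular over a larger algebra $D$. Lemma \ref{lem:dilation} proves this by changing a creation operator on part of the vacuum space. Apart from the extension and dilation of representations, the only theorem we quote is Pimsner's universal property, on which \cite{GJKPR} also relies. No free independence has to be verified, and no algebra has to be recognized as a reduced free product.

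Several ideas below come from earlier work. Proving selflessness by writing an element as $v+v^*$ and applying Pimsner's theorem to $v$ is Ozawa's method \cite{Oza}. The compression relations in Lemma \ref{lem:dilation} are those of Hasegawa's universal algebra for amalgamated free products \cite{Has}, which Klisse and Pagliero \cite{KP} use to characterize selfless expectations. The lemma is a semicircular form of Hasegawa's result, with a direct proof in the spirit of the isometric dilations of \cite{MS}. From \cite{GJKPR} we keep the soft steps: composing a homomorphism with its ultrapower in Corollary \ref{cor:double}, and the ultraproduct, symmetrization and tensoring arguments of Section \ref{sec:cp}. Our contribution is the direct proof of the lemma and the reduction of both substantial steps to it.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:dilation} contains the dilation lemma and its consequences for selflessness. Parts (i)--(iii) of Theorem \ref{thm:main} are proved in Section \ref{sec:cp}, and part (iv) in Section \ref{sec:free}.

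\section{Preliminaries}\label{sec:prelim}

Algebras, inclusions and *-homomorphisms are unital, and tensor products of C*-algebras are minimal. We identify $A$ with its diagonal copy in $A^{\cU}$. A bounded linear map $\alpha$ on $A$ induces a map $\alpha^{\cU}$ on $A^{\cU}$. An ultraproduct of ultrapowers of $A$ is again an ultrapower of $A$, with the same diagonal copy and the same induced maps.

\subsection{Creation operators and semicircular elements}
A \emph{covariance} over $A$ is a matrix $\eta=(\eta_{ij})_{i,j\in I}$ of maps $A\to A$ whose finite principal submatrices define cp maps $A\to M_n(A)$ \cite{Shl}. A cp map is a covariance with one index. We write $\eta^{\oplus n}$ for the block diagonal sum of $n\leq\infty$ copies of $\eta$.

Let $X$ be the C*-correspondence generated by vectors $\xi_i$ with $\langle\xi_i,a\xi_j\rangle=\eta_{ij}(a)$. Let $\cF(\eta)=A\oplus\bigoplus_{n\geq1}X^{\otimes_An}$, with vacuum vector $\Omega=1_A$. The creation operators $\ell_i=\xi_i\otimes(\cdot)$ satisfy
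\begin{equation}\label{eq:rel}
\ell_i^*a\ell_j=\eta_{ij}(a),\qquad a\in A.
\end{equation}
Put $s_i=\ell_i+\ell_i^*$ and
\[
\cT(\eta)=C^*(A,\ell_i:i\in I),\qquad \cS(\eta)=C^*(A,s_i:i\in I).
\]
The vacuum expectation $E\colon\cT(\eta)\to A$ is $E(x)=\langle\Omega,x\Omega\rangle$. We set $\cS(\eta)^\circ=\cS(\eta)\cap\ker E$.

\begin{theorem}[Pimsner {\cite{Pim}}; see also {\cite[Proposition 6.5]{Kat}}]\label{thm:pimsner}
Let $\pi\colon A\to M$ be a *-homomorphism, and let $v_i\in M$ satisfy $v_i^*\pi(a)v_j=\pi(\eta_{ij}(a))$ for all $a,i,j$. Then $\pi$ extends to a *-homomorphism $\cT(\eta)\to M$ with $\ell_i\mapsto v_i$.
\end{theorem}

We need two elementary facts. The first is that
\begin{equation}\label{eq:ker}
\ker E=\cspan\{a\ell_ix,\ x\ell_i^*a: a\in A,\ i\in I,\ x\in\cT(\eta)\}.
\end{equation}
These elements lie in $\ker E$ because $\ell_i^*a\Omega=0$. Conversely, \eqref{eq:rel} reduces each word in the generators to one in which no $\ell_i^*$ precedes an $\ell_j$. Such a word lies in $A$ or has one of the two displayed forms.

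The second is that $\cS(\eta)\Omega$ is dense in $\cF(\eta)$. This follows by induction on $n$, since $a_0s_{i_1}a_1\cdots s_{i_n}a_n\Omega$ equals $a_0\xi_{i_1}a_1\otimes\cdots\otimes\xi_{i_n}a_n$ plus shorter tensors.

\subsection{Models and selflessness}
A \emph{model} of $\eta$ is a *-homomorphism $\sigma\colon\cS(\eta)\to A^{\cU}$ fixing $A$, for some ultrafilter $\cU$. It \emph{respects} a bounded linear map $\alpha$ on $A$ if $\alpha^{\cU}\sigma=\alpha E$, or equivalently if $\alpha^{\cU}\sigma$ vanishes on $\cS(\eta)^\circ$. It then respects $\beta\alpha$ for every bounded linear $\beta$. We say that it respects $\eta$ if it respects every $\eta_{ij}$.

In this language, \cite[Definitions 3.1, 4.1 and 5.1]{GJKPR} read as follows.

\begin{definition}\label{def:selfless}
A covariance $\eta$ is weakly selfless if $\eta^{\oplus\infty}$ has a model. It is selfless if it has a model $\sigma$ that respects $\eta$. It is completely selfless if such a $\sigma$ can be chosen so that, for every $B$, the formula
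\[
\sigma_B(x\otimes b)=[(x_n\otimes b)_n],\qquad\text{where }\sigma(x)=[(x_n)_n],
\]
defines a *-homomorphism $\sigma_B\colon\cS(\eta)\otimes B\to(A\otimes B)^{\cU}$.
\end{definition}

\section{Enlarging the coefficient algebra}\label{sec:dilation}

Let $\eta$ be a covariance over $A$, let $A\subseteq D$, and let $F\colon D\to A$ be a conditional expectation. Then $\eta F=(\eta_{ij}\circ F)_{i,j}$ is a covariance over $D$. We denote its creation operators, semicircular elements and vacuum expectation by $\tilde\ell_i$, $\tilde s_i$ and $\tilde E$.

\begin{lemma}\label{lem:dilation}
Let $D\subseteq B(H)$, and let $\sigma\colon\cS(\eta)\to B(H)$ be a *-homomorphism fixing $A$. Suppose that a projection $q\in B(H)$ commutes with $A$ and satisfies
\[
q\,\sigma(\cS(\eta)^\circ)\,q=0,\qquad q^\perp(\ker F)\,q^\perp=0.
\]
Then there is a *-homomorphism $\tilde\sigma\colon\cS(\eta F)\to B(H)$ fixing $D$ with $\tilde\sigma(\tilde s_i)=\sigma(s_i)$. Moreover, if $N\subseteq qH$ is a $D$-invariant subspace, then $\tilde\sigma(x)N\perp N$ for all $x\in\cS(\eta F)^\circ$.
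\end{lemma}

\begin{proof}
We first extend $\sigma$ to $\cT(\eta)$ on a larger space. Since $q\sigma(x)q=E(x)q$ and $\cS(\eta)\Omega$ is dense, the map $x\Omega\otimes\zeta\mapsto\sigma(x)\zeta$ identifies $\cF(\eta)\otimes_AqH$ with $H_0=\cspan\,\sigma(\cS(\eta))qH$. So on $H_0$ the representation $\sigma$ extends to $\cT(\eta)$, with each $\ell_i^*$ vanishing on $qH$. On $H\ominus H_0$, use the fact that a representation of a C*-subalgebra is always contained in the restriction of a representation of the whole algebra \cite[2.10.2]{Dix}. Together these give a representation $\rho$ of $\cT(\eta)$ on a space $H\oplus K$ such that
\begin{equation}\label{eq:rho}
\rho(x)|_H=\sigma(x)\quad(x\in\cS(\eta)),\qquad \rho(\ell_i)^*qH=0.
\end{equation}
In particular, $K$ reduces $\rho(A)$.

Let $D$ act on $K'\supseteq K$ by a Stinespring dilation of $d\mapsto\rho(F(d))|_K$. This map is multiplicative on $A$, so $K$ reduces the action of $A$ on $K'$. Now let $\cT(\eta F)$ act on the Hilbert space
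\[
L=\cF(\eta F)\otimes_D(H\oplus K').
\]
The vacuum subspace $H\oplus K'$ of $L$ is $D$-invariant and is annihilated by every $\tilde\ell_i^*$. The projection $p$ of $L$ onto $H\oplus K$ commutes with $A$, and $A$ acts on $pL$ by $\rho$. Define
\[
v_i=\rho(\ell_i)p,\qquad V_i=v_i+\tilde\ell_i(1-p).
\]

By \eqref{eq:rho}, each $v_i$ has range in $q^\perp H\oplus K$. Elements of $\ker F$ compress to zero on this subspace: they are diagonal on $H\oplus K'$, and compress to zero on both $q^\perp H$ and $K$. Hence, for $d\in D$,
\[
v_i^*dv_j=v_i^*F(d)v_j=\eta_{ij}(F(d))p.
\]
Also $\tilde\ell_i^*dv_j=0$, because $dv_j$ has range in the vacuum subspace. Therefore
\[
V_i^*dV_j=\eta_{ij}(F(d))p+\eta_{ij}(F(d))(1-p)=\eta_{ij}(F(d)).
\]
By Theorem \ref{thm:pimsner}, the action of $D$ on $L$ extends to a representation $\Pi$ of $\cT(\eta F)$ with $\Pi(\tilde\ell_i)=V_i$.

For $\zeta\in H$ we have $V_i\zeta=\rho(\ell_i)\zeta$ and $V_i^*\zeta=\rho(\ell_i)^*\zeta$, so $\Pi(\tilde s_i)\zeta=\sigma(s_i)\zeta\in H$. Thus $H$ is invariant under $\Pi(\cS(\eta F))$, and we put $\tilde\sigma(x)=\Pi(x)|_H$. Finally, $V_i^*DN\subseteq V_i^*qH=0$. The last assertion now follows from \eqref{eq:ker}, applied to $\eta F$.
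\end{proof}

To apply the lemma in an ultrapower, we build $q$ from vectors whose matrix coefficients are controlled by $\eta$.

\begin{proposition}\label{prop:transfer}
Let $\sigma\colon\cS(\eta)\to A^{\cU}$ be a model that respects $\eta$. Let $C\supseteq D$ be a C*-algebra, let $W\subseteq C$, and put $R=\cspan\,AWC$. Suppose that
\begin{enumerate}[(a)]
\item for all $w,w'\in W$ there are $i,j$ such that $\|w^*aw'\|\leq\|\eta_{ij}(a)\|$ for all $a\in A$;
\item $\ker F\subseteq\overline{R+R^*}$;
\item there are $w_i\in C$, $i\in I$, such that $Dw_i\subseteq R$ and $\|w_i^*dw_j\|=\|\eta_{ij}(F(d))\|$ for all $d\in D$ and $i,j\in I$.
\end{enumerate}
Then $\eta F$ has a model $\tilde\sigma\colon\cS(\eta F)\to D^{\cU}$ that respects $\eta F$ and satisfies $\tilde\sigma(\tilde s_i)=\sigma(s_i)$.
\end{proposition}

\begin{proof}
Represent $C^{\cU}$ faithfully on a Hilbert space $H$, and let $q$ be the projection onto $\cspan\,AWH$. It commutes with $A$, and $q^\perp R=0$. By (b), $q^\perp(\ker F)q^\perp=0$. For $x\in\cS(\eta)^\circ$, $a,b\in A$ and $w,w'\in W$, applying (a) in each coordinate gives
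\[
\|w^*a^*\sigma(x)bw'\|\leq\|\eta_{ij}^{\cU}(\sigma(a^*xb))\|=0.
\]
So $q\sigma(x)q=0$, and Lemma \ref{lem:dilation} provides $\tilde\sigma$. Its range is generated by $D$ and the $\sigma(s_i)$, and hence lies in $D^{\cU}$. By (c), the $D$-invariant subspace spanned by the sets $Dw_iH$ lies in $qH$. For $x\in\cS(\eta F)^\circ$, the norm identity in (c) and the last assertion of the lemma give
\[
\|(\eta_{ij}F)^{\cU}(\tilde\sigma(x))\|=\|w_i^*\tilde\sigma(x)w_j\|=0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:double}
If $\eta$ is selfless, then so is $\eta\oplus\eta$. Hence so is $\eta^{\oplus 2^n}$ for every $n$.
\end{corollary}

\begin{proof}
Let $\sigma$ be a model that respects $\eta$. Take
\[
D=\cT(\eta),\quad F=E,\quad C=\cT(\eta E),\quad W=\{\ell_i,\tilde\ell_i:i\in I\},\quad w_i=\tilde\ell_i.
\]
For $a\in A$, the element $z=\ell_i^*a\tilde\ell_j$ is zero, since $z^*z=\eta_{jj}(E(a^*\ell_i\ell_i^*a))=0$. So the elements of $W$ satisfy the relations \eqref{eq:rel} of $\eta\oplus\eta$, and (a) holds. Condition (b) follows from \eqref{eq:ker}. By \eqref{eq:ker} again, $D$ is the closed span of elements $a$, $a\ell_ix$ and $x\ell_i^*a$. Right multiplication by $\tilde\ell_j$ sends the first two kinds into $R$ and the third to zero. As $\tilde\ell_i^*d\tilde\ell_j=\eta_{ij}(E(d))$, condition (c) holds. Let $\tilde\sigma$ be the model given by Proposition \ref{prop:transfer}.

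Theorem \ref{thm:pimsner} gives $\pi\colon\cT(\eta\oplus\eta)\to C$ sending the two families of creation operators to $(\ell_i)$ and $(\tilde\ell_i)$. By \eqref{eq:ker}, $E\tilde E\pi$ is the vacuum expectation of $\eta\oplus\eta$. The map $\tau=\tilde\sigma\pi|_{\cS(\eta\oplus\eta)}$ sends the two semicircular families to $(s_i)$ and $(\sigma(s_i))$, so its range lies in $\cS(\eta)^{\cU}$. Thus $\sigma^{\cU}\tau$ is a model of $\eta\oplus\eta$ in $(A^{\cU})^{\cU}$. For $x\in\cS(\eta\oplus\eta)^\circ$,
\[
\|(\eta_{ij}^{\cU})^{\cU}\sigma^{\cU}\tau(x)\|
=\|(\eta_{ij}E)^{\cU}\tilde\sigma\pi(x)\|
=\|\eta_{ij}E\tilde E\pi(x)\|=0.\qedhere
\]
\end{proof}

\section{Permanence for selfless cp maps}\label{sec:cp}

\begin{lemma}\label{lem:limit}
Let $(\eta_\lambda)$ be a net of covariances over $A$ with models $\sigma_\lambda$, and let $\theta=(\theta_{jk})$ be a covariance over $A$. Suppose that elements $v_{\lambda,j}\in\mathrm{span}\bigcup_iA\ell_iA\subseteq\cT(\eta_\lambda)$ satisfy
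\[
v_{\lambda,j}+v_{\lambda,j}^*\in\cS(\eta_\lambda),\qquad
v_{\lambda,j}^*av_{\lambda,k}\to\theta_{jk}(a)\quad(a\in A).
\]
Then $\theta$ has a model that respects every map respected by all the $\sigma_\lambda$.
\end{lemma}

\begin{proof}
Let $\cV$ be an ultrafilter containing the tails of the net. Taking $a=1$ shows that each $(v_{\lambda,j})_\lambda$ is bounded on a tail, so it defines $v_j\in\prod_{\cV}\cT(\eta_\lambda)$. Theorem \ref{thm:pimsner} gives a *-homomorphism $\pi$ on $\cT(\theta)$ fixing $A$ with $\pi(\ell_j)=v_j$. It maps $\cS(\theta)$ into $\prod_{\cV}\cS(\eta_\lambda)$, so $\sigma=(\prod_{\cV}\sigma_\lambda)\pi|_{\cS(\theta)}$ is a model of $\theta$.

The vacuum expectation $E_\lambda$ of $\eta_\lambda$ vanishes on $Av_{\lambda,j}\cT(\eta_\lambda)$. By \eqref{eq:ker}, $(\prod_{\cV}E_\lambda)\pi$ vanishes on $\cS(\theta)^\circ$. If all the $\sigma_\lambda$ respect $\alpha$, then $\sigma$ followed by the ultrapower of $\alpha$ equals $(\prod_{\cV}\alpha E_\lambda)\pi$, which also vanishes there.
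\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)--(iii)]
(i) Let $\phi_\lambda\to\phi$ with each $\phi_\lambda$ weakly selfless. Apply Lemma \ref{lem:limit} with $\eta_\lambda=\phi_\lambda^{\oplus\infty}$, $\theta=\phi^{\oplus\infty}$ and $v_{\lambda,j}=\ell_j$.

(ii) Choose maps $\psi_\lambda(x)=\sum_{k=1}^mh_kxh_k$ converging to $\psi$, where $m$ and the selfadjoint elements $h_k$ depend on $\lambda$. Adding zeros, we may take $m$ to be a power of $2$. By Corollary \ref{cor:double}, $\eta_\lambda=\phi^{\oplus2m}$ has a model that respects $\phi$. In $\cT(\eta_\lambda)$ put
\[
t_k^\pm=\ell_{2k-1}\pm\mathrm i\,\ell_{2k},\qquad
v_\lambda=\frac12\sum_{k=1}^m(t_k^+h_k+h_kt_k^-).
\]
With $c_k=t_k^++(t_k^-)^*=s_{2k-1}+\mathrm i\,s_{2k}$, we have
\[
v_\lambda+v_\lambda^*=\frac12\sum_{k=1}^m(c_kh_k+h_kc_k^*)\in\cS(\eta_\lambda).
\]
By \eqref{eq:rel}, $(t_k^\varepsilon)^*at_l^{\varepsilon'}=2\delta_{kl}\delta_{\varepsilon\varepsilon'}\phi(a)$. Hence
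\[
v_\lambda^*av_\lambda=\tfrac12\bigl(\psi_\lambda\phi(a)+\phi\psi_\lambda(a)\bigr)\longrightarrow\psi\phi(a).
\]
Lemma \ref{lem:limit} gives a model of $\psi\phi$ that respects $\phi$, and therefore respects $\psi\phi$.

(iii) Choose a model $\sigma$ of $\phi$ that respects $\phi$ and for which $\sigma_B$ exists. If $\phi$ is completely selfless, this is possible by definition. If $B$ is exact, $\sigma_B$ always exists. Indeed, writing $A^{\cU}=\ell^\infty(A)/J$, the natural map $\ell^\infty(A)\otimes B\to(A\otimes B)^{\cU}$ vanishes on $J\otimes B$, and so factors through $A^{\cU}\otimes B$. In either case, checking on elementary tensors gives
\[
(\phi\otimes\id_B)^{\cU}\sigma_B=(\phi\otimes\id_B)(E\otimes\id_B).
\]

The element $\ell\otimes1\in\cT(\phi)\otimes B$ satisfies \eqref{eq:rel} for $\phi\otimes\id_B$. So Theorem \ref{thm:pimsner} gives, by restriction, $\pi\colon\cS(\phi\otimes\id_B)\to\cS(\phi)\otimes B$ fixing $A\otimes B$. By \eqref{eq:ker}, $(E\otimes\id_B)\pi$ is the vacuum expectation. The model $\sigma_B\pi$ therefore shows that $\phi\otimes\id_B$ is selfless.

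If $\psi_\lambda\to\psi$ as in (ii), then $\|\id_A\otimes\psi_\lambda\|=\|\psi_\lambda(1)\|$ is eventually bounded, so $\id_A\otimes\psi_\lambda\to\id_A\otimes\psi$ in point-norm. Thus $\id_A\otimes\psi$ is a.s.a.\ inner. It commutes with $\phi\otimes\id_B$, and (ii) applies.
\end{proof}

\begin{remark}
The corresponding results for C*-correspondences follow as well. A correspondence with real structure $(H,K)$ gives the covariance $\eta_{vw}(a)=\langle v,aw\rangle$, indexed by $K$. The maps respected by a model form a norm closed linear space, stable under post-composition and under pre-composition with $x\mapsto axb$. So a model that respects $\eta$ respects all the extended coefficients of $H$ in the sense of \cite{GJKPR}. A weak containment $(H_1,K_1)\precsim(H_2,K_2)$ says that $\eta_1$ is approximated, as in Lemma \ref{lem:limit}, by sums of creation operators of $\eta_2^{\oplus n}$. Using disjoint copies of $\eta_2$, the same holds for $\eta_1^{\oplus\infty}$. Corollary \ref{cor:double} and Lemma \ref{lem:limit} then give \cite[Theorems 3.8 and 4.5]{GJKPR}.
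\end{remark}

\section{Free products of selfless expectations}\label{sec:free}

We recall the construction of $D=A_1*_BA_2$; see \cite[Section 4.7]{BO}. Write $X_k=L^2(A_k,E_k)=B\oplus X_k^\circ$. The algebra $D$ is generated by $A_1$ and $A_2$ acting on the Hilbert $B$-module
\[
Y=B\oplus\bigoplus_{n\geq1}\ \bigoplus_{k_1\neq k_2\neq\cdots\neq k_n}X_{k_1}^\circ\otimes_B\cdots\otimes_BX_{k_n}^\circ.
\]
Let $e$ be the projection onto $B$, and $P_k$ the projection onto the summands with $k_1=k$. These projections commute with $B$, and $e+P_1+P_2=1$. Each element of $\ker E_k$ maps $(1-P_k)Y$ into $P_kY$. The submodule $X_1\subseteq(1-P_2)Y$ is $A_1$-invariant and carries the GNS representation. The free product expectation is given by $ede=(E_1*_BE_2)(d)e$.

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
The algebra $D$ is the closed span of $A_1$ and the elements $aya'$, where $a,a'\in A_1$ and $y$ is an alternating product of elements of $\ker E_1$ and $\ker E_2$ that begins and ends in $\ker E_2$. Every such $y$ satisfies
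\begin{equation}\label{eq:y}
y(1-P_2)Y\subseteq P_2Y.
\end{equation}
It follows that $aya'$ compresses to zero on $X_1$. Compression to $X_1$ is therefore a conditional expectation $F\colon D\to A_1$, whose kernel is the closed span of the elements $aya'$. Since $B\subseteq X_1$, we have $E_1F=E_1*_BE_2$.

Put $Q=1-P_1$. We apply Proposition \ref{prop:transfer} with $A=A_1$, $\eta=E_1$, $W=\{Q\}$, and $C$ the algebra of adjointable operators on $Y$. Condition (a) holds because $QaQ=E_1(a)Q$ for $a\in A_1$. By \eqref{eq:y}, $P_1yP_1=0$, so
\[
aya'=aQya'+aP_1yQa'\in R+R^*.
\]
This is (b). For (c) take the element $e$. We have $ae=aQe$ and, by \eqref{eq:y}, $aya'e=aQya'e$. Thus $De\subseteq R$, and $\|ede\|=\|E_1F(d)\|$. The proposition shows that $E_1F=E_1*_BE_2$ is selfless.
\end{proof}

\end{document}
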